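\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title[A short proof for self-conformal devil's staircases]{A short proof of the dimension formulae for self-conformal devil's staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Troscheit found the Hausdorff dimensions of the sets on which the distribution function of a Gibbs measure on a self-conformal Cantor set has H\"older derivative zero, has H\"older derivative infinity, or has no H\"older derivative. We give a short proof of these formulae. The upper bounds come from a single convergent series. The lower bounds come from the ergodic theorem: a typical point of an auxiliary Gibbs measure becomes a point of non-differentiability once blocks of one letter are inserted into its coding at fixed positions. We also correct the statements in two borderline cases.
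\end{abstract}

\maketitle

\section{Introduction}

A devil's staircase is the distribution function of a non-atomic measure carried by a Cantor set of zero length. It is locally constant off the Cantor set, while on that set its difference quotients may tend to zero, tend to infinity or oscillate. For Gibbs measures on self-conformal sets, the dimensions of the three corresponding sets were determined by Troscheit \cite{Troscheit}. The purpose of this paper is to derive his two theorems directly from the Gibbs property and the ergodic theorem.

Let $X$ be a compact interval and let $f_j\colon X\to X$, $j\in J$, be finitely many, and at least two, $C^{1+\epsilon}$ maps with $0<f_j'<1$ and pairwise disjoint images. (Decreasing maps are covered by the remark at the end of Section~\ref{secTwo}.) The letters $0$ and $1$ label the leftmost and the rightmost image. We identify each point of the limit set $E=\bigcup_j f_j(E)$ with its coding in $J^{\N}$, write $\sigma$ for the shift, and write $\underline w$ for the periodic point $www\dots$. Let $\varphi(x)=\log|f_{x_1}'(\sigma x)|$ be the geometric potential and $P$ the topological pressure. By Bowen's formula, $\delta=\dim_H E$ satisfies $P(\delta\varphi)=0$.

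Fix a H\"older continuous potential $\psi<0$ with $P(\psi)=0$. Let $\mu$ be its Gibbs measure and put $F(x)=\mu((-\infty,x))$. For $\alpha>0$ consider
\[
Q(x,y)=\frac{|F(x)-F(y)|}{|x-y|^{\alpha}}\qquad(x\in E,\ y\in\R\setminus\{x\}).
\]
The sets $S^\alpha_0$ and $S^\alpha_\infty$ consist of the $x\in E$ for which $Q(x,y)$ tends to $0$ and to $\infty$, respectively, as $y\to x$. The set $S^\alpha$ consists of the $x\in E$ for which it has no limit in $[0,\infty]$.

Darst \cite{Darst} proved that $\dim_H S^1=(\log2/\log3)^2$ for the classical Cantor function, and Falconer \cite{Falconer04} obtained $\dim_H S^\alpha=\delta^2/\alpha$ for Ahlfors regular measures. Self-similar measures whose weights exceed the contraction ratios were treated by Morris \cite{Morris} and Li \cite{Li}. Kesseb\"ohmer and Stratmann \cite{KS} brought in the thermodynamic formalism and settled the self-conformal case under the corresponding hypothesis $\psi>\alpha\varphi$. Yao, Zhang and Li \cite{YZL} studied two similarities without this hypothesis, and Troscheit \cite{Troscheit} removed it in general. The analogous problem for conjugacies of interval maps is solved in \cite{JKPS}, and the introduction of \cite{SYL} describes later work on self-similar measures.

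To state the results, define $T$ by $P(T(q)\varphi+q\psi)=0$ and put
\[
\gamma=-T',\qquad H(\gamma(q))=T(q)+q\gamma(q),\qquad \beta(t)=T(t)+\alpha t.
\]
Thus $P((\beta(t)-\alpha t)\varphi+t\psi)=0$. As $T$ is convex and real analytic, $\gamma$ is either constant or strictly decreasing.

\begin{Theo}\label{thmOne}\leavevmode
\begin{enumerate}[(a)]
\item If $\gamma$ is not constant and $\gamma(q)=\alpha$, then
\[
(\dim_H S^\alpha_0,\ \dim_H S^\alpha_\infty)=
\begin{cases}
(H(\alpha),\delta)&\text{if }q<0,\\
(\delta,\delta)&\text{if }q=0,\\
(\delta,H(\alpha))&\text{if }q>0.
\end{cases}
\]
\item If $\gamma<\alpha$ everywhere, then $S^\alpha_0=\varnothing$ and $\dim_H S^\alpha_\infty=\delta$. If $\gamma>\alpha$ everywhere, then $\dim_H S^\alpha_0=\delta$ and $S^\alpha_\infty=\varnothing$.
\item If $\gamma\equiv\alpha$, then $S^\alpha_0=S^\alpha_\infty=\varnothing$.
\end{enumerate}
\end{Theo}

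\begin{Theo}\label{thmTwo}
If $\alpha<\inf\gamma$, then $S^\alpha=\varnothing$. Otherwise
\begin{equation}\label{formula}
\dim_H S^\alpha=\inf\left\{\beta(t)\,;\ t\in\R,\ \beta(t)\geq-t\,\frac{\psi(\underline i)}{\varphi(\underline i)}\text{ for }i=0,1\right\}.
\end{equation}
\end{Theo}

These are Theorems 1 and 2 of \cite{Troscheit}, whose arXiv version we follow, with two necessary corrections. The case $\gamma\equiv\alpha$ is not set apart there. Also, $\dim_H S^\alpha=0$ is asserted there whenever $\gamma>\alpha$ everywhere, and this can fail when $\alpha=\inf\gamma$. Section~\ref{secEx} gives an example of each.

The original proof deduces Theorem~\ref{thmOne} from the multifractal spectrum of Pesin and Weiss \cite{PW} by comparing derivatives with local dimensions. For Theorem~\ref{thmTwo} it splits $S^\alpha$ according to upper local dimension, and it proves the lower bound by two different Cantor constructions. One alternates between two Gibbs measures. The other, adapted from \cite{KS}, uses stopping-time partitions and recursively defined block lengths to control Birkhoff sums up to a bounded error. We need neither the spectrum nor these constructions. The main saving is that we do not work at the optimal parameter in \eqref{formula}. Instead we prove one inequality, Lemma~\ref{insertion}, for every $t$ with $\beta'(t)>0$. For such $t$, errors of size $o(n)$ are harmless, so the positions and lengths of all blocks can be fixed in advance. Both regimes of \eqref{formula} follow on letting $t$ decrease to the optimal parameter.

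Several ingredients are taken from earlier work. Lemma~\ref{criterion} is a form of the block criterion of \cite{KS,Troscheit}, which for the Cantor function goes back to Eidswick \cite{Eidswick}. Covers by cylinders ending in a block, and the use of sparse long blocks for the lower bound, are also in \cite{KS}. Summing over all words is a standard way to bound dimensions, see \cite{HV,JS}. Inserting digits is likewise a familiar device (see \cite{NT} for a recent instance), and Lemma~\ref{insertion} is an elementary estimate of the kind provided by the ubiquity theorems of Barral and Seuret \cite{BS}. No result from these papers is assumed.

Section~\ref{secOne} lists the textbook facts we need and proves Theorem~\ref{thmOne}. Section~\ref{secTwo} proves Theorem~\ref{thmTwo}, and Section~\ref{secEx} contains the examples.

\section{Thermodynamic Formalism and Proof of Theorem~\ref{thmOne}}\label{secOne}

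We may take $X$ to be the convex hull of $E$, so that its endpoints are $\underline0$ and $\underline1$. For a word $w$ of length $n$ put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $X_w=f_w(X)$. We write $x|n$ for the first $n$ letters of $x$, and $w^k$ for $w$ repeated $k$ times. For a H\"older function $g$ on $E$ let
\[
S_ng=\sum_{l=0}^{n-1}g\circ\sigma^l,\qquad g_w=S_ng(\underline w).
\]
In particular $g_{w^k}=kg_w$, and $g_i=g(\underline i)$ for a letter $i$. We set
\[
\chi=\psi-\alpha\varphi,
\]
so that $P(\beta(t)\varphi+t\chi)=0$. The notation $a\prec b$ means $a\leq Cb$, and $a\asymp b$ means $a\prec b\prec a$. Constants may depend on fixed parameters such as $t$, but never on words or points.

We use three standard facts, see \cite{Bowen}, \cite[Chapters 3 and 4]{PP} and \cite[Chapters 2, 4 and 5]{Techniques}.

\smallskip
\noindent\emph{Bounded distortion and the Gibbs property.} For H\"older $g$,
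\begin{equation}\label{distortion}
S_ng(x)=g_{x|n}+O(1),\qquad g_{vw}=g_v+g_w+O(1).
\end{equation}
Moreover, for some constant $c>0$,
\begin{equation}\label{geometry}
|X_w|\asymp e^{\varphi_w},\qquad \mu(X_w)\asymp e^{\psi_w},\qquad \dist(X_w,E\setminus X_w)>2c|X_w|.
\end{equation}

\noindent\emph{The auxiliary Gibbs measures.} The function $\beta$ is convex and real analytic. For each $t\in\R$ there is an ergodic $\sigma$-invariant probability measure $\mu_t$ on $E$ with
\begin{equation}\label{gibbs}
\mu_t(X_w)\asymp e^{\beta(t)\varphi_w+t\chi_w}.
\end{equation}
With $\lambda_t=-\int\varphi\,d\mu_t>0$, the formula for the derivative of pressure gives $\int\chi\,d\mu_t=\lambda_t\beta'(t)$.

\smallskip
\noindent\emph{The mass distribution principle.} Let $\nu$ be a Borel probability measure on $E$ and $A$ a Borel set with $\nu(A)=1$. Then
\begin{equation}\label{mdp}
\liminf_{n\to\infty}\frac{\log\nu(X_{x|n})}{\log|X_{x|n}|}\geq s\quad\text{for $\nu$-a.e.\ }x\qquad\Longrightarrow\qquad\dim_H A\geq s.
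\end{equation}
This is \cite[Proposition 2.3]{Techniques} with cylinders in place of balls, as \eqref{geometry} allows.

\subsection{Derivative and Birkhoff sums}

For $i\in\{0,1\}$ let $k^i_n(x)\in\{0,1,\dots,\infty\}$ be the number of consecutive letters $i$ that follow $x|n$ in the coding of $x$.

\begin{Lemma}\label{criterion}
Let $x\in E$. Then
\begin{enumerate}[(a)]
\item $x\in S^\alpha_0$ if and only if $\chi_{x|n}\to-\infty$;
\item $x\in S^\alpha_\infty$ if and only if $\chi_{x|n}+k_n^i(x)\psi_i\to+\infty$ for both $i=0$ and $i=1$;
\item $x\in S^\alpha$ if and only if $x\notin S^\alpha_0\cup S^\alpha_\infty$.
\end{enumerate}
In particular, all three sets are Borel.
\end{Lemma}

\begin{proof}
Fix $i$ and write $w=x|n$, $k=k^i_n(x)$. Let $y_n$ be the point outside $X_w$ at distance $c|X_w|$ from its endpoint $f_w(\underline i)$. By \eqref{geometry} there is no mass between this endpoint and $y_n$. The segment from $x$ to the endpoint lies in $X_{wi^k}$ and contains $X_{wi^{k+1}}$, so its mass is comparable to $e^{\psi_w+k\psi_i}$. (If $k=\infty$, the segment is a point and both quantities vanish.) Since $|x-y_n|\asymp|X_w|$, we get
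\[
Q(x,y_n)\asymp\exp\bigl(\chi_{x|n}+k^i_n(x)\psi_i\bigr).
\]
The points $y_n$ approach $x$ monotonically, from the left if $i=0$ and from the right if $i=1$, and $|x-y_n|\asymp|x-y_{n+1}|$. As $F$ is monotone, every $y$ between $y_{n+1}$ and $y_n$ satisfies
\[
Q(x,y_{n+1})\prec Q(x,y)\prec Q(x,y_n).
\]
This proves (b). It also proves (a), because $\psi_i<0$ and for each $n$ one of $k^0_n(x)$, $k^1_n(x)$ is zero.

Now move $y_n$ out to distance $2c|X_w|$ from the endpoint. This leaves $F(y_n)$ unchanged and multiplies $|x-y_n|$ by at least $(1+2c)/(1+c)>1$. So $Q(x,y)$ cannot have a finite positive limit, which is (c).
\end{proof}

The next lemma is the source of all our upper bounds.

\begin{Lemma}\label{cover}
Fix $t\in\R$. Each of the following sets has dimension at most $\beta(t)$ if $\beta(t)\geq0$, and is empty if $\beta(t)<0$:
\begin{enumerate}[(a)]
\item the set of points lying in $Y_w$ for infinitely many $w\in W$, where $W$ is a set of words and the $Y_w\subseteq X_w$ are intervals with $|Y_w|^{\beta(t)}\prec\mu_t(X_w)$;
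\item the set $E\setminus S^\alpha_0$ if $t\geq0$, and the set $S^\alpha_0$ if $t\leq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $\epsilon>0$,
\[
\sum_{w\in W}|Y_w|^{\beta(t)+\epsilon}\prec\sum_{n}\sum_{w\in J^n}\mu_t(X_w)|X_w|^\epsilon\leq\sum_n\max_{w\in J^n}|X_w|^\epsilon<\infty.
\]
Every tail of the family $(Y_w)$ covers the set in (a), which gives the dimension bound. If $\beta(t)<0$, the choice $\epsilon=-\beta(t)$ shows that $W$ is finite.

For $M\in\N$, part (a) applies by \eqref{gibbs} to $W=\{w\,;\,t\chi_w\geq-M\}$ and $Y_w=X_w$. By Lemma~\ref{criterion}(a), the set in (b) lies in the union over $M$ of the resulting sets.
\end{proof}

We record two consequences of \eqref{gibbs}. If $j$ is not the first letter of $w$, the intervals $X_{w^kj}$, $k\geq1$, are disjoint, so their $\mu_t$-measures are summable. Hence
\begin{equation}\label{periodic}
\beta(t)\varphi_w+t\chi_w<0\qquad\text{for all non-empty words $w$ and all }t\in\R.
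\end{equation}
Next, put $d(t)=\beta(t)-t\beta'(t)$. By the ergodic theorem, $\mu_t$-almost every $x$ satisfies
\begin{equation}\label{typical}
\frac{\varphi_{x|n}}n\to-\lambda_t,\qquad\frac{\chi_{x|n}}n\to\lambda_t\beta'(t),\qquad\frac{\log\mu_t(X_{x|n})}n\to-\lambda_td(t).
\end{equation}
In particular $d(t)\geq0$.

\begin{Lemma}\label{drift}
If $\beta'(t)<0$, then $\dim_H S^\alpha_0\geq d(t)$. If $\beta'(t)>0$, then $\dim_H S^\alpha_\infty\geq d(t)$.
\end{Lemma}

\begin{proof}
By invariance, $\mu_t\{k^i_n\geq k\}=\mu_t(X_{i^k})$, and this decays exponentially in $k$ by \eqref{gibbs} and \eqref{periodic}. The Borel--Cantelli lemma gives $k^i_n=o(n)$ almost everywhere. So by \eqref{typical} and Lemma~\ref{criterion}, $\mu_t(S^\alpha_0)=1$ in the first case and $\mu_t(S^\alpha_\infty)=1$ in the second. Now apply \eqref{mdp}, in which the ratio tends to $d(t)$ by \eqref{typical}.
\end{proof}

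\begin{proof}[Proof of Theorem~\ref{thmOne}]
(a) Here $\beta'=\alpha-\gamma$ is negative to the left of $q$ and positive to the right. Let $\tau=\max\{q,0\}$. Then $\tau\beta'(\tau)=0$, so $d(\tau)=\beta(\tau)$. Letting $t\downarrow\tau$ in Lemma~\ref{drift} gives $\dim_H S^\alpha_\infty\geq\beta(\tau)$. Since $S^\alpha_\infty\subseteq E\setminus S^\alpha_0$, Lemma~\ref{cover}(b) at $\tau$ gives equality. With $\tau=\min\{q,0\}$ and $t\uparrow\tau$, the same two lemmas give $\dim_H S^\alpha_0=\beta(\tau)$. Finally, $\beta(0)=\delta$ and $\beta(q)=H(\alpha)$.

(b) and (c). If $\gamma\geq\alpha$ everywhere, then $\beta(t)\leq\delta$ for $t\geq0$, so $t\chi_w<\delta|\varphi_w|$ by \eqref{periodic}. Letting $t\to\infty$ gives $\chi_w\leq0$ for every $w$, and $S^\alpha_\infty=\varnothing$ by Lemma~\ref{criterion}. If $\gamma\leq\alpha$ everywhere, letting $t\to-\infty$ gives in the same way $\chi_w\geq0$ and $S^\alpha_0=\varnothing$. The two dimensions in (b) follow from Lemma~\ref{drift} at $t=0$, because $d(0)=\delta=\dim_H E$.
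\end{proof}

\section{Proof of Theorem~\ref{thmTwo}}\label{secTwo}

If $\alpha<\inf\gamma$, then $\sup\beta'<0$. So $\beta(t)<0$ for large $t$, and $S^\alpha=\varnothing$ by Lemma~\ref{cover}(b). From now on let $\alpha\geq\inf\gamma$. Put $r_i=\psi_i/\varphi_i>0$ and call $t$ \emph{admissible} if $\beta(t)+r_it\geq0$ for $i=0,1$. Let $s$ be the infimum of $\beta$ over the admissible $t$, which is the right-hand side of \eqref{formula}.

\subsection{Upper bound}

\begin{Lemma}\label{upper}
If $S^\alpha\neq\varnothing$, then $\dim_H S^\alpha\leq s$.
\end{Lemma}

\begin{proof}
We show that $\dim_H S^\alpha\leq\beta(t)$ for every admissible $t$. For $t\geq0$ this follows from Lemma~\ref{cover}(b), so let $t<0$. Fix $i\in\{0,1\}$ and $M\in\N$. For each word $w$ let $k\geq0$ be the least integer with $\chi_w+k\psi_i\leq M$, and put $Y_w=X_{wi^k}$. Admissibility gives $\beta(t)\varphi_i\leq-t\psi_i$, so
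\[
|Y_w|^{\beta(t)}\asymp e^{\beta(t)(\varphi_w+k\varphi_i)}\leq e^{\beta(t)\varphi_w-tk\psi_i}\leq e^{\beta(t)\varphi_w-t(M-\chi_w)}\asymp\mu_t(X_w).
\]
If $x\notin S^\alpha_\infty$, then by Lemma~\ref{criterion}(b) there are $i$ and $M$ such that $\chi_{x|n}+k^i_n(x)\psi_i\leq M$ for infinitely many $n$. For these $n$ we have $x\in Y_{x|n}$. Thus $S^\alpha$ is covered by countably many sets of the kind in Lemma~\ref{cover}(a).
\end{proof}

\subsection{Lower bound}

\begin{Lemma}\label{insertion}
Let $\beta'(t)>0$ and $i\in\{0,1\}$. Then $S^\alpha\neq\varnothing$ and
\begin{equation}\label{tangent}
\dim_H S^\alpha\geq\frac{d(t)}{1+\beta'(t)/r_i}=\beta(t)-\frac{\beta'(t)\,(\beta(t)+r_it)}{\beta'(t)+r_i}.
\end{equation}
\end{Lemma}

Geometrically, the bound is the height at which the tangent to $\beta$ at $t$ meets the line through the origin with slope $-r_i$.

\begin{proof}
Fix $\kappa>\lambda_t\beta'(t)/|\psi_i|$. Define $\Phi\colon E\to E$ by inserting a block of $\lceil\kappa\,l!\rceil$ letters $i$ after the letter $x_{l!}$ of $x$, for every $l\geq1$. Put $\nu=\mu_t\circ\Phi^{-1}$.

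Let $x$ satisfy \eqref{typical}, and let $v$ be a prefix of $\Phi(x)$ made up of $n$ letters of $x$ and $m$ inserted letters. Only the blocks with $l!\leq n$ can meet $v$. There are $o(n)$ of them, and $\sum_{l!\leq n}l!\leq n+o(n)$. By \eqref{distortion} each block contributes a bounded error, so
\[
m\leq\kappa n+o(n),\qquad g_v=g_{x|n}+mg_i+o(n)\quad\text{for }g=\varphi,\chi.
\]

Suppose first that $v$ ends just before the $l$-th block. Then $n=l!$ and $m=o(n)$, and $v$ is followed by at least $\kappa n$ letters $i$. As $l\to\infty$,
\[
\frac{\chi_v}{n}\to\lambda_t\beta'(t)>0,\qquad\frac{\chi_v+\kappa n\psi_i}{n}\to\lambda_t\beta'(t)-\kappa|\psi_i|<0.
\]
By Lemma~\ref{criterion}, $\Phi(x)$ lies in neither $S^\alpha_0$ nor $S^\alpha_\infty$. Hence $\nu(S^\alpha)=1$.

Now let $v$ be any prefix of $\Phi(x)$. The positions of the inserted letters do not depend on $x$, so $\nu(X_v)=\mu_t(X_{x|n})$. By \eqref{typical},
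\[
\frac{\log\nu(X_v)}{\log|X_v|}=\frac{\lambda_td(t)\,n+o(n)}{\lambda_tn+m|\varphi_i|+o(n)}\geq\frac{\lambda_td(t)}{\lambda_t+\kappa|\varphi_i|}-o(1).
\]
Apply \eqref{mdp} and let $\kappa\downarrow\lambda_t\beta'(t)/|\psi_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTwo} for $\alpha>\inf\gamma$]
In this case $\beta'$ is positive somewhere. Consider the open set
\[
U=\{t\,;\ \beta'(t)>0\text{ and }\beta(t)+r_it>0\text{ for }i=0,1\}.
\]
The function $\beta'$ is non-decreasing, and wherever it is positive, $\beta(t)+r_it$ has slope greater than $r_i$. So $U$ contains all large numbers, contains $[t,\infty)$ whenever it contains $t$, and is not all of $\R$. Thus $U=(\tau,\infty)$ for some $\tau\in\R$. By continuity, $\tau$ is admissible and $\beta'(\tau)\geq0$. Since $\tau\notin U$, there is an $i$ with
\[
\beta'(\tau)\,(\beta(\tau)+r_i\tau)=0.
\]
Letting $t\downarrow\tau$ in \eqref{tangent} gives $\dim_H S^\alpha\geq\beta(\tau)\geq s$, and Lemma~\ref{upper} gives equality.
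\end{proof}

\subsection{The borderline case}

It remains to prove \eqref{formula} when $\alpha=\inf\gamma$. If $\gamma$ is constant, then $\beta\equiv\delta$, and $S^\alpha=E$ by Theorem~\ref{thmOne}(c) and Lemma~\ref{criterion}(c), so \eqref{formula} holds.

Non-constant $\gamma$ is the case in which Theorem~\ref{thmTwo} corrects \cite{Troscheit}. Here alone we use three standard facts about the entropy $h$ of invariant measures on a full shift: the Shannon--McMillan--Breiman theorem, the weak$^*$ upper semicontinuity of $h$, and the fact that $h$ is the average of the entropies of the ergodic components (see \cite{Walters}).

We have $\beta'<0$ and $\beta'(t)\to0$ as $t\to\infty$. So every large $t$ is admissible and satisfies $d(t)\geq\beta(t)\geq s$. Let $\nu$ be a weak$^*$ accumulation point of $\mu_t$ as $t\to\infty$. It is invariant, and $\int\chi\,d\nu=\lim\lambda_t\beta'(t)=0$. In the proof of Theorem~\ref{thmOne} we saw that $S^\alpha_\infty=\varnothing$ and that $\chi_w\leq0$ for all $w$. Hence $S_n\chi\leq C$ for some constant $C$, and Fatou's lemma gives
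\[
\int\liminf_{n\to\infty}\,(C-S_n\chi)\,d\nu\leq C.
\]
By Lemma~\ref{criterion}, $\nu(S^\alpha_0)=0$ and $\nu(S^\alpha)=1$. In particular, $0\leq\dim_H S^\alpha\leq s$ by Lemma~\ref{upper}.

By \eqref{typical}, $h(\mu_t)=\lambda_td(t)\geq s\lambda_t$ for large $t$. Semicontinuity gives $h(\nu)\geq s\int|\varphi|\,d\nu$. So some ergodic component $\nu'$ of $\nu$ satisfies both $\nu'(S^\alpha)=1$ and $h(\nu')\geq s\int|\varphi|\,d\nu'$. For $\nu'$, the ratio in \eqref{mdp} tends almost everywhere to $h(\nu')/\int|\varphi|\,d\nu'\geq s$. Therefore $\dim_H S^\alpha\geq s$, and the proof of Theorem~\ref{thmTwo} is complete. \qed

\begin{Rem}
The proofs also apply when only $0<|f_j'|<1$ is assumed. The endpoints $e_0,e_1$ of $X$ then need not be $\underline0,\underline1$. However, $\sigma$ maps $\{e_0,e_1\}$ into itself, so $e_i$ is eventually periodic, with a repeating word $u_i$ of length $p_i\leq2$. Replace $\underline i$ by $e_i$, the block $i^k$ by $e_i|k$, and $g_i$ by $g_{u_i}/p_i$, so that $g_{e_i|k}=kg_i+O(1)$. Let $k_n^i(x)$ be the length of the common prefix of $\sigma^nx$ and $e_i$. In Lemma~\ref{criterion}, group the points $y_n$ by the side of $x$ on which they lie rather than by $i$. All estimates are unchanged, and both theorems hold with $\psi_{u_i}/\varphi_{u_i}$ in place of $\psi(\underline i)/\varphi(\underline i)$.
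\end{Rem}

\section{Examples}\label{secEx}

\subsection*{Ahlfors regular measures}
Let $\psi=\delta\varphi$. Then $\gamma\equiv\delta$, $r_0=r_1=\delta$ and $\beta(t)=\delta+(\alpha-\delta)t$. The admissible parameters are the $t\geq-\delta/\alpha$, so for $\alpha\geq\delta$ we recover the formula $\dim_H S^\alpha=\delta^2/\alpha$ of \cite{Falconer04}. For $\alpha=\delta$ we have $\chi\equiv0$. By Lemma~\ref{criterion} the sets $S^\alpha_0$ and $S^\alpha_\infty$ are then empty, although $\gamma(0)=\alpha$. This is why Theorem~\ref{thmOne}(c) must be stated separately.

\subsection*{Three linear contractions}
Take the maps $x/5$, $(x+2)/5$ and $(x+4)/5$ on $[0,1]$, with Bernoulli weights $2/5$, $1/5$ and $2/5$. Let $\alpha=\log(5/2)/\log5$. Then $\chi$ equals $0$ on the two outer intervals and $-\log2$ on the middle one, so
\[
\beta(t)=\frac{\log(2+2^{-t})}{\log5}.
\]
Thus $\gamma=\alpha-\beta'>\alpha$ everywhere, while $\inf\gamma=\alpha$. By Lemma~\ref{criterion}, $S^\alpha$ consists exactly of the points whose coding contains the middle letter only finitely often. Its dimension is $\log2/\log5$, which agrees with \eqref{formula} and is not zero.

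\begin{thebibliography}{99}

\bibitem{BS} J.~Barral and S.~Seuret, \emph{Heterogeneous ubiquitous systems in $\R^d$ and Hausdorff dimension}, Bull. Braz. Math. Soc. \textbf{38} (2007), 467--515.

\bibitem{Bowen} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Darst} R.~Darst, \emph{The Hausdorff dimension of the nondifferentiability set of the Cantor function is $[\ln(2)/\ln(3)]^2$}, Proc. Amer. Math. Soc. \textbf{119} (1993), 105--108.

\bibitem{Eidswick} J.~A. Eidswick, \emph{A characterization of the nondifferentiability set of the Cantor function}, Proc. Amer. Math. Soc. \textbf{42} (1974), 214--217.

\bibitem{Techniques} K.~J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Falconer04} K.~J. Falconer, \emph{One-sided multifractal analysis and points of non-differentiability of devil's staircases}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 167--174.

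\bibitem{HV} R.~Hill and S.~Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. \textbf{119} (1995), 175--198.

\bibitem{JS} J.~Jaerisch and H.~Sumi, \emph{Multifractal formalism for generalised local dimension spectra of Gibbs measures on the real line}, arXiv:1902.06962.

\bibitem{JKPS} T.~Jordan, M.~Kesseb\"ohmer, M.~Pollicott and B.~O. Stratmann, \emph{Sets of non-differentiability for conjugacies between expanding interval maps}, Fund. Math. \textbf{206} (2009), 161--183.

\bibitem{KS} M.~Kesseb\"ohmer and B.~O. Stratmann, \emph{H\"older-differentiability of Gibbs distribution functions}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 489--503; arXiv:0711.4698.

\bibitem{Li} W.~Li, \emph{Non-differentiability points of Cantor functions}, Math. Nachr. \textbf{280} (2007), 140--151.

\bibitem{Morris} J.~Morris, \emph{The Hausdorff dimension of the nondifferentiability set of a nonsymmetric Cantor function}, Rocky Mountain J. Math. \textbf{32} (2002), 357--370.

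\bibitem{NT} Y.~Nakajima and H.~Takahasi, \emph{Fractal transference principle for conformal iterated function systems}, arXiv:2610.37119.

\bibitem{PP} W.~Parry and M.~Pollicott, \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque 187--188, 1990.

\bibitem{PW} Y.~Pesin and H.~Weiss, \emph{A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions}, J. Statist. Phys. \textbf{86} (1997), 233--275.

\bibitem{SYL} Y.~Shi, Z.~Yang and J.~J. Luo, \emph{Local scaling and dimension distortion of generalized Cantor functions}, arXiv:2608.22423.

\bibitem{Troscheit} S.~Troscheit, \emph{H\"older differentiability of self-conformal devil's staircases}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 295--311; arXiv:1301.1286.

\bibitem{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Math. 79, Springer, 1982.

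\bibitem{YZL} Y.~Yao, Y.~Zhang and W.~Li, \emph{Dimensions of non-differentiability points of Cantor functions}, Studia Math. \textbf{195} (2009), 113--125.

\end{thebibliography}

\end{document}
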